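# Tree-level electroweak phase transition in the degenerate scalar scenario of the two Higgs doublet model with a complex singlet

Claude

*Autonomous unpublished manuscript*

## Abstract

In the two Higgs doublet model with a complex singlet, the scattering of dark matter (DM) off quarks is suppressed when the CP-even scalars are degenerate. This scenario has been regarded as incompatible with a strong first-order electroweak phase transition (EWPT) driven by the tree-level potential. We show that the two are compatible. Using the tree-level potential with thermal masses, we first prove that a barrier along the vacuum direction removes the pseudo-Nambu-Goldstone suppression of the scattering. We then solve exactly a Type-I family at large $\tan\beta$ in which the barrier lies along the other doublet. The transition has $v_C/T_C>1$ and is forced to complete, while the tree-level DM-quark amplitude vanishes. The family contains a point with three CP-even scalars at 125 GeV and the observed relic density for $m_\chi\simeq115$ GeV, and a point with all quartic couplings below 1.6. The allowed window is narrow, and it predicts a diphoton rate about 10% below the Standard Model value.

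## I. Introduction

Direct searches, most recently LZ [1], strongly constrain thermal dark matter (DM) that couples to the Higgs boson. The complex singlet extension of the Standard Model (CxSM) [2] has a built-in way to evade them. Its DM particle $\chi$ is a pseudo-Nambu-Goldstone (pNG) boson, and the scattering amplitude vanishes at zero momentum transfer if the U(1) symmetry is broken only by a mass term [3]. A linear term $a_1S$ removes the domain walls of that model. The amplitude is then suppressed when the mediators have equal masses, which is known as the degenerate scalar scenario [4].

Electroweak baryogenesis [5] needs a strong first-order electroweak phase transition (EWPT), and a singlet can supply the required barrier at tree level [6]. This has proved hard to combine with suppressed scattering. For $a_1=0$ the transitions of the CxSM are of second order [7]. For $a_1\neq0$ the large portal coupling needed for a barrier spoils the suppression [8]. More general U(1)-breaking terms give a barrier but lose the automatic cancellation [9].

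Cho and Idegawa [10] studied the two Higgs doublet model with a complex singlet (2HDMS). They concluded that the conflict persists, because both portal couplings $\delta_1$ and $\delta_2$ have to be small. They obtained a strong EWPT from thermal loops instead, with $\lambda_3=8.25$. The later study [11] also uses loops. The model with $a_1=0$ [12] has first-order transitions at one loop, similar to those of two doublets alone [13]. A recent analysis of an inert doublet with a real singlet found the singlet-driven transition to be excluded by direct detection [14].

In this paper we remove the conflict within the 2HDMS, using the same high-temperature (HT) potential in which it was argued. We prove that a barrier along the vacuum direction always destroys the pNG suppression. We then construct a family in which the singlet produces a barrier along the doublet that has no fermion couplings. There $\delta_1$ is of order one, the CP-even scalars can be exactly degenerate, and the tree-level scattering amplitude is zero. We determine every local minimum at every temperature.

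A temporary condensate of an inert doublet is a known possibility [15], and it was proposed for baryogenesis in Ref. [16]. Sequences of singlet and doublet phases were mapped in another model with two doublets and a singlet in Ref. [17]. Our addition is a singlet that condenses, evaporates and condenses again. It can therefore drive the EWPT and still give a pNG boson today.

Sec. II defines the model and Sec. III treats the scattering amplitude. Sec. IV contains the two results on the EWPT. Sec. V gives benchmark points, and Sec. VI summarizes the results and their limitations.

## II. The Model

We use the potential of Ref. [10], with real coefficients:

$$
\begin{aligned}
V_0={}&m_1^2|\Phi_1|^2+m_2^2|\Phi_2|^2-m_3^2(\Phi_1^\dagger\Phi_2+\text{h.c.})+\frac{\lambda_1}{2}|\Phi_1|^4+\frac{\lambda_2}{2}|\Phi_2|^4\\
&+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\frac{\lambda_5}{2}\left[(\Phi_1^\dagger\Phi_2)^2+\text{h.c.}\right]\\
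&+\frac12\left(\delta_1|\Phi_1|^2+\delta_2|\Phi_2|^2+b_2\right)|S|^2+\frac{d_2}{4}|S|^4+\left(a_1S+\frac{b_1}{4}S^2+\text{h.c.}\right).
\end{aligned}\tag{1}
$$

The neutral doublet components are $(v_i+h_i+i\eta_i)/\sqrt2$, with $v^2=v_1^2+v_2^2=(246.22\text{ GeV})^2$ and $\tan\beta=v_2/v_1$. The singlet is $S=(v_S+s+i\chi)/\sqrt2$. We abbreviate

$$
\rho_i=\frac{\delta_i}{2},\qquad \lambda_S=\frac{d_2}{2},\qquad \kappa=\lambda_3+\lambda_4+\lambda_5,\qquad \mu^2=-\frac{\sqrt2a_1}{v_S}.\tag{2}
$$

The DM mass is $m_\chi^2=\mu^2-b_1$. The mass matrix of $(h_1,h_2,s)$ is

$$
\mathcal M^2=\begin{pmatrix}N&v_Sw\\ v_Sw^\top&\mu^2+\lambda_Sv_S^2\end{pmatrix},\qquad w=\begin{pmatrix}\rho_1v_1\\ \rho_2v_2\end{pmatrix},\tag{3}
$$

$$
N=\begin{pmatrix}m_3^2\tan\beta+\lambda_1v_1^2&\kappa v_1v_2-m_3^2\\ \kappa v_1v_2-m_3^2&m_3^2\cot\beta+\lambda_2v_2^2\end{pmatrix}.\tag{4}
$$

In the Type-I model all fermions couple to $\Phi_2$. We call the limit $m_3^2\to0$, $v_1\to0$ the inert limit, and write $H=h_1$ and $h=h_2$ there. For $\delta_2=a_1=0$ the masses in this limit are

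$$
\begin{gathered}
m_h^2=\lambda_2v^2,\qquad m_s^2=\lambda_Sv_S^2,\qquad m_H^2=m_1^2+\tfrac12(\kappa v^2+\rho_1v_S^2),\\
m_A^2=m_H^2-\lambda_5v^2,\qquad m_{H^\pm}^2=m_H^2-\tfrac12(\lambda_4+\lambda_5)v^2 .
\end{gathered}\tag{5}
$$

A small $m_3^2>0$ gives $\tan\beta\simeq m_H^2/m_3^2$ and lets $H$ and $s$ decay.

## III. Degenerate scalar scenario

The DM couples to the CP-even scalars through $\mathcal L\supset-\frac12\chi^2\,g\cdot(h_1,h_2,s)$, where $g=(\rho_1v_1,\rho_2v_2,\lambda_Sv_S)$. For a quark that couples to $\Phi_f$, scalar exchange at momentum transfer $t$ gives the operator $\frac12\mathcal A_f\,\chi^2m_q\bar qq$, with

$$
\mathcal A_f(t)=\frac{1}{v_f}\left[(\mathcal M^2-t)^{-1}g\right]_f .\tag{6}
$$

Eq. (3) implies $v_Sg=(\mathcal M^2-t)e_3-(\mu^2-t)e_3$, where $e_3=(0,0,1)^\top$. Inserting this and inverting the matrix by blocks, we obtain

$$
\mathcal A_f(t)=K(t)\,\frac{\left[(N-t)^{-1}w\right]_f}{v_f},\qquad
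K(t)=\frac{\mu^2-t}{\mu^2-t+v_S^2\left[\lambda_S-w^\top(N-t)^{-1}w\right]}.\tag{7}
$$

The factor multiplying $K$ is the amplitude of an ordinary real scalar with portal couplings $\rho_i$. Thus $K$ measures the pNG suppression, and $K(0)=0$ for $a_1=0$ [3, 12].

Exact degeneracy of the three masses means that $\mathcal M^2$ is proportional to the unit matrix, so $w=0$ and the amplitude vanishes. At moderate $\tan\beta$ this forces $\delta_1=\delta_2=0$, as found in Ref. [10]. However, $w$ contains only the product $\delta_1v_1$. In the inert limit of the Type-I model with $\delta_2=0$, we have

$$
w=0,\qquad \mathcal A_2(t)=0\quad\text{for all }t\text{ and any }\delta_1 .\tag{8}
$$

The matrix $\mathcal M^2$ is then diagonal, and its three entries can be chosen equal.

At finite $\tan\beta$ and $\delta_2=0$, Eq. (7) gives $\mathcal A_2(0)=O(a_1\cot^2\beta)$. It is exactly zero for $\rho_2=\rho_1v_1N_{12}/(v_2N_{11})$, which is of order $\cot^2\beta$. No such tuning is needed when $a_1$ is small, since any $\delta_2$, including one generated by $\Phi_1$ loops, is multiplied by $K(0)\propto a_1$.

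## IV. Electroweak phase transition

Following Ref. [10], we call a transition tree-level driven if it is of first order in the HT potential

$$
V^{\rm HT}=V_0+T^2\left(c_1|\Phi_1|^2+c_2|\Phi_2|^2+c_S|S|^2\right),\tag{9}
$$

and strong if $v_C/T_C>1$. For Type I the coefficients are

$$
\begin{aligned}
c_i&=\frac{3g_2^2+g_1^2}{16}+\frac{\lambda_i}{4}+\frac{2\lambda_3+\lambda_4}{12}+\frac{n\rho_i}{24}+\begin{cases}0&(i=1)\\ y_t^2/4&(i=2)\end{cases},\\
c_S&=\frac{(n+2)\lambda_S}{24}+\frac{\rho_1+\rho_2}{6}.
\end{aligned}\tag{10}
$$

Here $n=2$ if $\chi$ is in the plasma and $n=1$ if $m_\chi\gg T$. For $n=2$ these agree with Ref. [13]. Ref. [10] includes the top quark in both $c_1$ and $c_2$, but in Type I it contributes to $c_2$ only.

### A. Barrier along the vacuum direction

For a direction $\hat n=(\cos\theta,\sin\theta)$ in the space of the two doublets, define

$$
\lambda(\theta)=\lambda_1\cos^4\theta+\lambda_2\sin^4\theta+2\kappa\sin^2\theta\cos^2\theta,\qquad
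\rho(\theta)=\rho_1\cos^2\theta+\rho_2\sin^2\theta .\tag{11}
$$

**Result 1.** Take any Yukawa type and any $a_1$ and $m_3^2$. Suppose that at $T_C$ a barrier separates an electroweak-symmetric global minimum of $V^{\rm HT}$ from a global minimum in the direction $\theta=\beta_C$. Then

$$
\rho(\theta)^2>\lambda(\theta)\lambda_S\tag{12}
$$

holds at $\theta=\beta_C$. If it also holds at the vacuum angle $\theta=\beta$, and in particular if $\beta_C=\beta$, then $K(0)>1$.

To prove the first statement, set $\Phi_i=(0,\varphi\hat n_i)^\top/\sqrt2$, $X=\varphi^2$ and $Y=2|S|^2$. With $\varphi_S=\sqrt2\,\mathrm{Re}\,S$, the potential is a linear function of $X$ and $Y$ plus

$$
\frac18\left[\lambda(\theta)X^2+2\rho(\theta)XY+\lambda_SY^2\right]+\frac{b_1}{2}\varphi_S^2+\sqrt2a_1\varphi_S .\tag{13}
$$

Minimize the last two terms over $|\varphi_S|\le\sqrt Y$. The result is $b_1Y/2-\sqrt2|a_1|\sqrt Y$ as long as this function decreases, and a constant afterwards. It is convex in $Y$.

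If (12) fails, the whole reduced potential is therefore convex in $(X,Y)$. The segment joining two global minima then consists of global minima, and there is no barrier.

For the second statement, take $\theta=\beta$. Eqs. (3) and (4) give $\hat n^\top N\hat n=\lambda(\beta)v^2$ and $\hat n^\top w=\rho(\beta)v$. Since $N$ is positive, the Cauchy-Schwarz inequality yields

$$
w^\top N^{-1}w\ge\frac{\rho(\beta)^2}{\lambda(\beta)}>\lambda_S .\tag{14}
$$

The denominator of $K(0)$ is the Schur complement of $N$ in the positive matrix $\mathcal M^2$, so it is positive. By (14) it is smaller than $\mu^2$. Hence $K(0)>1$.

The CxSM has only one doublet direction. There, a tree-level barrier implies that $\chi$ scatters more strongly than an ordinary portal scalar with the same coupling. This inequality explains the findings of Refs. [7, 8] within the HT potential. With two doublets, (12) can hold at $\beta_C$ and fail at $\beta$.

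### B. Barrier along the second doublet

We now take Type I with $a_1=m_3^2=\delta_2=0$ and the vacuum $(0,v,v_S)$. Appendix B restores small values of these three parameters. We assume that $\lambda_1,\lambda_2,\lambda_S,\kappa,\rho_1,m_\chi^2$ are positive and that $m_A,m_{H^\pm}>m_H>0$. By (5), the last assumption gives $\lambda_5<0$ and $\lambda_4+\lambda_5<0$. It also makes all the coefficients (10) positive.

Let $x_i=2|\Phi_i|^2$, $x_S=2|S|^2$ and $\zeta=\Phi_1^\dagger\Phi_2/(|\Phi_1||\Phi_2|)$. On the full field space,

$$
V^{\rm HT}=\sum_{a=1,2,S}\left(\frac{\lambda_a}{8}x_a^2-\frac{p_a}{4}x_a\right)+\frac{\kappa_\zeta}{4}x_1x_2+\frac{\rho_1}{4}x_1x_S+\frac{m_\chi^2}{2}\chi^2 .\tag{15}
$$

Here $\kappa_\zeta=\lambda_3+\lambda_4|\zeta|^2+\lambda_5\mathrm{Re}\,\zeta^2\ge\kappa$, with equality at $\zeta=\pm1$, and

$$
p_a=\bar p_a-2c_aT^2,\qquad \bar p_1=\kappa v^2+\rho_1v_S^2-2m_H^2,\qquad \bar p_2=m_h^2,\qquad \bar p_S=m_s^2 .\tag{16}
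$$

The quartic part is positive, so the potential is bounded from below. With $p^+=\max(p,0)$, we define two phases:

$$
\begin{aligned}
\text{I}:&\quad (x_1,x_2,x_S)=\left(0,\frac{p_2^+}{\lambda_2},\frac{p_S^+}{\lambda_S}\right),\ \ \chi=0,
& V_{\rm I}&=-\frac{(p_2^+)^2}{8\lambda_2}-\frac{(p_S^+)^2}{8\lambda_S},\\
\text{II}:&\quad (x_1,x_2,x_S)=\left(\frac{p_1}{\lambda_1},0,0\right),\ \ p_1>0,
& V_{\rm II}&=-\frac{p_1^2}{8\lambda_1}.
\end{aligned}\tag{17}
$$

Phase I is the vacuum at $T=0$, and it is electroweak symmetric at high temperature. We count minima up to gauge transformations and the sign of $S$.

Put $\tilde c=c_1-\rho_1c_S/\lambda_S$ and introduce five temperatures:

$$
\begin{gathered}
T_C^2=\frac{\bar p_1\sqrt{\lambda_S}-\bar p_S\sqrt{\lambda_1}}{2\left(c_1\sqrt{\lambda_S}-c_S\sqrt{\lambda_1}\right)},\qquad
T_u^2=\frac{\bar p_1-\rho_1\bar p_S/\lambda_S}{2\tilde c},\\
T_2^2=\frac{m_h^2}{2c_2},\qquad T_*^2=\frac{m_h^2}{2c_2+\lambda_2},\qquad
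T_e^2=\frac{\lambda_1m_h^2-\kappa\bar p_1}{2(\lambda_1c_2-\kappa c_1)} .
\end{gathered}\tag{18}
$$

In phase I, $\Phi_2$ starts to condense at $T_2$ and reaches $x_2=T^2$ at $T_*$. We impose the following conditions.

- (C1) $\rho_1^2>\lambda_1\lambda_S$ and $\kappa^2>\lambda_1\lambda_2$.
- (C2) $\tilde c>0$ and $T_u^2>T_2^2$.
- (C3) $p_1(T_C)>\lambda_1T_C^2$.
- (C4) $V_{\rm II}(T_*)<V_{\rm I}(T_*)$.
- (C5) $\kappa\bar p_1<\lambda_1m_h^2$.

**Result 2.** Under (C1)–(C5) there is a temperature $T_C'$ with

$$
T_C>T_u>T_2>T_*>T_C'\ge T_e>0\tag{19}
$$

such that the following statements hold.

(a) Above $T_C$ the global minimum is phase I, and it is electroweak symmetric. At $T_C$ there is a first-order transition to phase II, with $v_C^2=p_1(T_C)/\lambda_1>T_C^2$.

(b) For $T_2\le T<T_u$, phase II is the only local minimum.

(c) The global minimum is phase II for $T_C'<T<T_C$ and phase I for $T<T_C'$. The inequality $x_1+x_2>T^2$ holds in phase II for all $T\le T_C$, and in phase I for all $T\le T_C'$.

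(d) For $T<T_e$, phase I is the only local minimum.

We prove this in four steps.

*Step 1: the local minima.* Consider a stationary point whose Hessian has no negative eigenvalue. If both doublets are nonzero, the Hessian in their two moduli has determinant $x_1x_2(\lambda_1\lambda_2-\kappa_\zeta^2)$. If $\Phi_1$ and $S$ are nonzero, the corresponding determinant is $x_1x_S(\lambda_1\lambda_S-\rho_1^2)$. Both are negative by (C1). Hence $\Phi_1\neq0$ implies $\Phi_2=S=0$, which is phase II.

If $\Phi_1=0$, then $\Phi_2$ and $S$ decouple from each other. Stability in the phase of $S$ requires $\chi=0$, and stability in the moduli gives phase I.

The lightest modes of the remaining fields in (15) show that the two phases have no negative eigenvalue exactly when

$$
\text{I}:\ \ \kappa x_2+\rho_1x_S\ge p_1,\qquad\qquad \text{II}:\ \ \kappa x_1\ge p_2\ \text{ and }\ \rho_1x_1\ge p_S .\tag{20}
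$$

This step covers charge-breaking and CP-breaking configurations as well.

*Step 2: the order of the temperatures.* Let $r=\rho_1/\sqrt{\lambda_1\lambda_S}>1$. From $\tilde c>0$ we get $c_1\sqrt{\lambda_S}>rc_S\sqrt{\lambda_1}$. From $T_u^2>0$ we get $\bar p_1\sqrt{\lambda_S}>r\bar p_S\sqrt{\lambda_1}$. Thus $T_C^2>0$.

By definition $p_1/\sqrt{\lambda_1}=p_S/\sqrt{\lambda_S}$ at $T_C$, and both sides are positive by (C3). Now consider

$$
p_1-\frac{\rho_1p_S}{\lambda_S}=2\tilde c\,(T_u^2-T^2).\tag{21}
$$

At $T_C$ the left side equals $(1-r)p_1<0$. Hence $T_C>T_u$, and (C2) gives $T_u>T_2$.

For $T_2\le T<T_u$, phase I has $x_2=0$ and $x_S=p_S/\lambda_S$. By (21) it violates (20). A global minimum exists, so it must be phase II. This proves (b).

*Step 3: the global minimum.* Define

$$
F(T^2)=\frac{p_1}{\sqrt{\lambda_1}}-\left[\frac{(p_2^+)^2}{\lambda_2}+\frac{(p_S^+)^2}{\lambda_S}\right]^{1/2}.\tag{22}
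$$

By Step 1, the global minimum is phase II where $F>0$ and phase I where $F<0$. The functions $p_2^+$ and $p_S^+$ are nonnegative and convex in $T^2$, so the square root is convex and $F$ is concave.

Three values fix the shape of $F$:

- $F(T_C^2)=0$, because $p_2<0$ at $T_C$.
- $F(T_*^2)>0$, by (C4) and $p_1(T_*)>0$.
- $F(0)<0$, because (C5) makes phase II violate (20) at $T=0$.

A concave function with these values has exactly one further zero $T_C'^2\in(0,T_*^2)$. It is positive between its two zeros and negative outside them.

Above $T_C$ we have $p_2<0$, so phase I is symmetric. At $T_C$ the two phases are degenerate and there are no other minima, so a barrier separates them. Together with (C3), this proves (a).

In phase II, $x_1$ grows as $T$ falls, so $x_1>T^2$ for all $T\le T_C$. In phase I, $x_2>T^2$ for all $T<T_*$. This proves (c).

*Step 4: the end of phase II.* The function $\kappa p_1-\lambda_1p_2$ is affine in $T^2$. It is negative at $T=0$ by (C5). It is nonnegative at $T_C'$, where phase II is a global minimum. Its zero $T_e^2$ therefore lies in $(0,T_C'^2]$, and phase II violates (20) below $T_e$. This proves (d) and completes the proof.

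In terms of the expectation values of $(\Phi_1,\Phi_2,S)$, the thermal history is

$$
(0,0,0)\ \to\ (0,0,v_S')\ \xrightarrow{\ \text{first order}\ }\ (v_1',0,0)\ \xrightarrow{\ \text{first order}\ }\ (0,v,v_S).\tag{23}
$$

No nucleation rate is needed to establish it. The symmetric phase decays between $T_C$ and $T_u$, before $\Phi_2$ can condense continuously. The return to phase I occurs between $T_C'$ and $T_e$, with the sphaleron decoupling criterion satisfied on both sides. The first barrier is due entirely to $\delta_1$, and it lies at $\beta_C=0$ while the vacuum has $\beta=\pi/2$.

## V. Benchmark points

All numbers below are evaluations of the closed formulas in this paper. We use $(3g_2^2+g_1^2)/16=0.0875$ and $y_t^2/4=0.245$.

### A. Phase transition

Table I lists two points that satisfy (C1)–(C5). BP1 has three degenerate CP-even scalars and the same $m_A$ and $m_{H^\pm}$ as Ref. [10], where the HT potential gave a second-order transition. BP2 has much smaller couplings and keeps $h$ and $s$ degenerate.

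| | BP1 | BP2 |
|---|---|---|
| **Inputs** | | |
| $m_h,\ m_s,\ m_H$ | 125, 125, 125 | 125, 125, 77 |
| $m_A=m_{H^\pm}$ | 500 | 200 |
| $\lambda_1,\ \kappa$ | 2.05, 0.73 | 0.37, 0.31 |
| $\delta_1,\ d_2$ | 2.6, 1.4 | 1.12, 1.52 |
| $n$ | 2 | 1 |
| **Outputs** | | |
| $v_S$ | 149.4 | 143.4 |
| $\lambda_3,\ \lambda_4=\lambda_5$ | 8.462, −3.866 | 1.434, −0.562 |
| $\bar p_1$ | 42024 | 18449 |
| $c_1,\ c_2,\ c_S$ | 1.7965, 1.4851, 0.3333 | 0.3955, 0.5891, 0.1883 |
| **Conditions** | | |
| (C1) $\rho_1^2/\lambda_1\lambda_S,\ \kappa^2/\lambda_1\lambda_2$ | 1.178, 1.009 | 1.115, 1.008 |
| (C2) $\tilde c,\ T_u,\ T_2$ | 1.177, 74.3, 72.5 | 0.257, 116.2, 115.2 |
| (C3) $v_C/T_C$ | 97.85/78.95 = **1.24** | 139.0/119.5 = **1.16** |
| (C4) $T_*,\ V_{\rm II}/V_{\rm I}$ | 69.6, 1.31 | 104.3, 1.27 |
| (C5) $\kappa\bar p_1/\lambda_1m_h^2,\ T_e$ | 0.958, 19.8 | 0.989, 18.1 |

*Table I. Benchmark points with $\delta_2=0$ in the inert limit. Dimensionful quantities are in powers of GeV. Both $V_{\rm I}$ and $V_{\rm II}$ are negative at $T_*$.*

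Both points obey the unitarity and perturbativity bounds used in Ref. [10]. The choice $m_A=m_{H^\pm}$ protects the $T$ parameter [18]. Flavor effects of $H^\pm$ vanish at large $\tan\beta$.

Small $m_3^2$ and $a_1$ are sufficient in practice. In BP1, $m_3^2=10\text{ GeV}^2$ gives $\tan\beta\simeq1.6\times10^3$, and Eq. (3) then splits the three masses by about 0.3 GeV in total. A value $|a_1|=1\text{ GeV}^3$ lifts one sign of $S$ by $2\sqrt2|a_1|v_S\simeq400\text{ GeV}^4$. This exceeds the wall tension $2m_sv_S^2/3$ times the Hubble rate at $T=100$ GeV by about ten orders of magnitude, so domain walls collapse.

### B. Relic density

For a given $n$, conditions (C1)–(C5) do not involve $m_\chi$. We can therefore fix it from $\Omega h^2=0.12$ [19]. We use the standard freeze-out approximation with kinetic equilibrium.

In BP1 we take $m_\chi$ slightly below 125 GeV. The contact term and $s$ exchange give

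$$
|\mathcal M(\chi\chi\to HH)|=\frac{\rho_1E^2}{E^2-m_s^2},\tag{24}
$$

where $E$ is the center-of-mass energy. This equals $4\rho_1/3$ at threshold. The amplitude for $\chi\chi\to ss$ vanishes at its threshold, where the contact term and the three exchange diagrams contribute in the ratio $1:1:-1:-1$.

With $\Delta=m_H/m_\chi-1$, detailed balance gives [20]

$$
\langle\sigma v\rangle=\sigma_0e^{-2\Delta m_\chi/T},\qquad
\sigma_0=\frac{(4\rho_1/3)^2(1+\Delta)^3}{64\pi m_H^2}\sqrt{1-\frac{m_\chi^2}{m_H^2}},\tag{25}
$$

$$
\Omega h^2\simeq\frac{1.07\times10^9\text{ GeV}^{-1}\,z_f}{\sqrt{g_*}\,M_{\rm Pl}\,\sigma_0\,E_2(2\Delta z_f)},\qquad
z_f=\ln\frac{0.038\,M_{\rm Pl}\,m_\chi\langle\sigma v\rangle_f}{\sqrt{g_*z_f}} .\tag{26}
$$

Here $z_f=m_\chi/T_f$, $E_2$ is the exponential integral, $g_*\simeq86$ and $M_{\rm Pl}=1.22\times10^{19}$ GeV.

We find $z_f\simeq23$, with $\Omega h^2\simeq0.15$ at $m_\chi=115$ GeV and $0.10$ at 116 GeV. Freeze-out occurs near 5 GeV, after both transitions. A correction to the abundance by a factor of three would move the required mass by only about 3 GeV.

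In BP2 we take $\chi$ heavy. Annihilation into the components of the doublets and into $s$ then gives

$$
\langle\sigma v\rangle=\frac{4\rho_1^2+4\rho_2^2+\lambda_S^2}{64\pi m_\chi^2},\qquad
m_\chi\simeq3.25\text{ TeV}\sqrt{D\left(\rho_1^2+\rho_2^2+\frac{\lambda_S^2}{4}\right)} .\tag{27}
$$

The second relation uses the thermal value $2.2\times10^{-26}\text{ cm}^3/\text{s}$ [21]. The factor $D\ge1$ is the dilution by entropy released after freeze-out. We have not computed it, but it is finite because the transitions complete. For BP2 the result is $m_\chi\simeq2.2\sqrt D$ TeV.

At both points the tree-level scattering amplitude vanishes by Eq. (8).

### C. A point without suppression

Result 1 does not exclude a barrier along the vacuum direction if $\chi$ is heavy enough to evade LZ without suppression. The second doublet makes this possible, because $\delta_1$ increases the annihilation rate without affecting the scattering.

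As an example, take the inert limit with $\lambda_{3,4,5}=0$, $m_H=1$ TeV, $\delta_1=5$, $\delta_2=1.6$ and $d_2=2$. Let $a_1$ and $v_S$ be small, with $\mu^2=m_s^2=m_h^2$, as in Refs. [8, 11]. Then $\Phi_1$ vanishes at all temperatures, and $\Phi_1$ and $\chi$ are absent from the plasma.

The EWPT is the known singlet transition [6]. The formulas for $T_C$ and $T_u$ in (18) apply with the index 1 replaced by 2, and with $\bar p_S=\rho_2v^2-2m_s^2$, $c_2=0.4303$ and $c_S=0.2583$. They give

$$
T_C=107\text{ GeV},\qquad v_C/T_C=1.39,\qquad T_u=64\text{ GeV}.\tag{28}
$$

Eq. (27) gives $m_\chi\simeq8.7\sqrt D$ TeV. With $K\simeq1$ and $f_N=0.3$, the cross section is [22]

$$
\sigma_{\rm SI}=\frac{\rho_2^2f_N^2m_N^4}{4\pi m_h^4m_\chi^2}\lesssim8\times10^{-47}\text{ cm}^2 .\tag{29}
$$

This is roughly a third of the LZ limit, which is about $3\times10^{-47}(m_\chi/\text{TeV})\text{ cm}^2$ at such masses [1].

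## VI. Summary and discussion

We have shown that the degenerate scalar scenario of the 2HDMS is compatible with a strong first-order EWPT driven at tree level, contrary to the conclusion of Ref. [10]. A barrier along the vacuum direction forces $K(0)>1$, which accounts for the earlier negative results. A barrier along the doublet without fermion couplings avoids this. It allows exactly degenerate scalars, a vanishing tree-level DM-quark amplitude and the observed relic density together. Within the HT potential we have also proved that the vacuum is the global minimum and that both transitions complete.

The mechanism of Result 2 makes a definite prediction. Condition (C2) implies $\kappa v^2>2m_H^2$, so Eq. (5) gives

$$
m_{H^\pm}^2<\frac{\lambda_3v^2}{2}.\tag{30}
$$

The charged scalar therefore does not decouple from $h\to\gamma\gamma$. It adds at least $1/3$ to a Standard Model amplitude of about $-6.5$. The signal strength is $\mu_{\gamma\gamma}\simeq0.90$ for BP1 and $0.89$ for BP2. These values lie inside the ATLAS range $0.88$–$1.18$ quoted in Ref. [23], but they are in tension with CMS. The loop-driven points of Ref. [10] have $m_{H^\pm}^2\simeq\lambda_3v^2/2$ and share this deficit. The point of Sec. V C has none.

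Our results have three limitations.

First, they are exact for the HT potential, and we have not computed the full one-loop potential. BP1 has $\lambda_3\simeq8.5$, so its loop corrections are large. It is a counterexample within the approximation rather than a quantitative prediction. BP2 is better controlled, but loop corrections can exceed the margins in Table I, and a one-loop study would have to locate the window again.

Second, the window is narrow. The values $v_C/T_C\simeq1.2$ meet the usual criterion but are below the loop-driven value 3.4 of Ref. [10].

Third, we have not computed a baryon asymmetry. The potential (1) conserves CP, and the quarks remain massless in phase II. A source of CP violation would have to act on the $\Phi_1$ wall, as discussed in Ref. [16].

## Appendix A: Input and output parameters

For the family of Sec. IV B, the inputs are $m_h,m_s,m_H,m_A,m_{H^\pm},m_\chi,\lambda_1,\kappa,\delta_1$ and $d_2$. The other parameters follow from (5) and (16):

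$$
\begin{gathered}
\lambda_2=\frac{m_h^2}{v^2},\qquad v_S^2=\frac{2m_s^2}{d_2},\qquad \lambda_5=\frac{m_H^2-m_A^2}{v^2},\qquad \lambda_4=\frac{2(m_H^2-m_{H^\pm}^2)}{v^2}-\lambda_5,\\
\lambda_3=\kappa-\lambda_4-\lambda_5,\qquad m_1^2=-\frac{\bar p_1}{2},\qquad m_2^2=-\frac{m_h^2}{2},\qquad b_1=-m_\chi^2,\qquad b_2=m_\chi^2-m_s^2 .
\end{gathered}
$$

## Appendix B: Nonzero $a_1$, $m_3^2$ and $\delta_2$

Assume (C1)–(C5) and fix a small $\epsilon>0$. We show that Result 2 persists for all sufficiently small $|a_1|$, $m_3^2$ and $\delta_2\ge0$, with the ends of its temperature intervals moved by at most $\epsilon$. The phases are slightly deformed, and the onset of the singlet condensate becomes a crossover.

Above some $T_{\max}$ the doublet mass matrix is positive. All terms containing the doublets then have a positive sum, so the global minimum is electroweak symmetric. On $[0,T_{\max}]$ the positive quartic part bounds all stationary points uniformly.

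Take a sequence of perturbations tending to zero, with convergent temperatures. Any limit point of their local minima is a stationary point of (15) with no negative Hessian eigenvalue. By Step 1 it is phase I or phase II, at a temperature where that phase satisfies (20). Likewise, limit points of global minima are global minima. By compactness, statements (b)–(d) hold for small perturbations, up to the shift $\epsilon$.

Near and above $T_C$, both doublets have positive squared masses in phase I. The perturbed potential is even under $(\Phi_1,\Phi_2)\to-(\Phi_1,\Phi_2)$. Any minimum close to phase I therefore has exactly $\Phi_1=\Phi_2=0$.

At $T_C$ both phases satisfy (20) strictly, because $r>1$ and $p_2<0$. They are thus nondegenerate up to gauge transformations, and they continue smoothly by the implicit function theorem. Their energy difference has a simple zero at $T_C$, since $c_1\sqrt{\lambda_S}>c_S\sqrt{\lambda_1}$. A first-order transition with $v_C/T_C>1$ therefore persists nearby, which proves (a).

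The zero of $\mathcal A_2(0)$ found in Sec. III lies at a positive $\delta_2$ of order $\cot^2\beta$. It belongs to this neighborhood, so the exact zero survives at finite $\tan\beta$ and nonzero $a_1$.
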